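\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\pji}[3]{\langle{#1},{#2};{#3}\rangle}
\newcommand{\so}[1]{\boldsymbol{\delta}_{#1}}
\newcommand{\es}{\varnothing}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dr}{\mathbin{D}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Bip}{Bip}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\tcl}{cl}
\DeclareMathOperator{\tin}{int}
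\DeclareMathOperator{\Ji}{Ji}
\DeclareMathOperator{\Mi}{Mi}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}

\title[Sublattices of extended permutohedra]{Sublattices and identities of extended permutohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

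\begin{document}

\begin{abstract}
The regular closed subsets of a transitive relation~$\be$ form an ortholattice $\Reg(\be)$. Santocanale and Wehrung determined the finite~$\be$ for which this lattice is semidistributive, and showed that it is then \emph{bounded}, that is, a bounded homomorphic image of a free lattice. We extend their theorem to all transitive relations and we establish its converse. More precisely,
\begin{itemize}
\item[---] $\Reg(\be)$ is semidistributive if{f} it is completely semidistributive, if{f} all its finite sublattices are bounded, if{f} each component of~$\be$ is either a two-element full relation or antisymmetric with no infinite chain inside an interval;
\item[---] A finite lattice (resp., ortholattice) is bounded if{f} it embeds, as a lattice (resp., ortholattice), into $\Reg(\be)$ for some finite series-parallel strict ordering~$\be$;
\item[---] The extended permutohedra on finite posets satisfy no common nontrivial lattice identity.
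\end{itemize}
We also characterize pseudocomplementation, which is strictly weaker than semidistributivity in the infinite case. Finally, we write down a nontrivial lattice identity that holds in all bipartition lattices. These results answer the four problems raised in the paper of Santocanale and Wehrung.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The weak Bruhat order turns the permutations of~$n$ letters into a lattice, the permutohedron~$\sP(n)$. This lattice is semidistributive (Duquenne and Cherfouh~\cite{DuCh94}), and even \emph{bounded} in the sense of McKenzie~\cite{McKe72} (Caspard~\cite{Casp00}).

Santocanale and Wehrung~\cite{SW} attached to every transitive relation~$\be$ an ortholattice $\Reg(\be)$, the \emph{extended permutohedron}. For the strict ordering of a poset~$E$, it is denoted by~$\sR(E)$ and it completes the generalized permutohedron of Pouzet \emph{et al.}~\cite{PRRZ}. For the full relation on~$n$ elements, it is the bipartition lattice $\Bip(n)$ studied by Hetyei and Krattenthaler~\cite{HetKra11}. The central result of~\cite{SW}, Theorem~7.8, states that for \emph{finite}~$\be$, boundedness, semidistributivity, and pseudocomplementation of $\Reg(\be)$ are equivalent, and that they hold exactly when each component of~$\be$ is antisymmetric or is a two-element full relation. An example shows there that the statement fails for infinite~$\be$. The paper ends with four problems. Problem~1 asks for a converse to the theorem: does every finite bounded ortholattice embed into~$\sR(E)$ for some finite poset~$E$? Problem~2 asks whether every finite ortholattice embeds into some $\Bip(n)$. Problems~3 and~4 ask for nontrivial identities satisfied by all finite~$\sR(E)$ and by all $\Bip(n)$, respectively.

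The closest further results known to us are due to the same authors. They found in~\cite{SWsub} a finite bounded lattice that embeds into no~$\sP(n)$, and in~\cite{SWeq} a nontrivial identity valid in all~$\sP(n)$. They also proved in~\cite{SWeq} that the lattices~$\sR(E)$, with~$E$ \emph{allowed to be infinite}, satisfy no nontrivial identity. This is done by embedding every finite meet-semidistributive lattice into~$\sR(E)$ for a countable poset~$E$. Such embeddings do not provide a converse to \cite[Theorem~7.8]{SW}, as the posets are infinite. Criteria for pseudocomplementation and semidistributivity in general closure spaces are developed in~\cite{SWcl}.

In the present paper, we strengthen \cite[Theorem~7.8]{SW} in two directions. First, we remove the finiteness assumption. Theorem~\ref{T:SD} describes all transitive relations~$\be$ for which $\Reg(\be)$ is semidistributive, and shows that this happens if{f} every finite sublattice of $\Reg(\be)$ is bounded. Theorem~\ref{T:Pseudo} describes those for which it is pseudocomplemented.

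Second, and this is our main result, we prove the converse (Theorem~\ref{T:Main}): \emph{every finite bounded ortholattice embeds, as an ortholattice, into~$\sR(E)$ for a finite series-parallel poset~$E$}, and similarly for lattices. Series-parallel posets have order dimension at most two, and by~\cite{SWsub}, dimension one does not suffice. It follows that the triviality of the equational theory, obtained in~\cite{SWeq} with the help of infinite posets, already holds for finite posets (Corollary~\ref{C:NoId}). The proof goes by induction along minimal congruences, in the spirit of Day's description~\cite{Day79} of bounded lattices by interval doubling. Its key step is the gluing construction of Lemma~\ref{L:Glue}.

Bipartition lattices behave in the opposite way. Theorem~\ref{T:Bip} gives an explicit identity that holds in all of them and fails in a finite projective geometry. Thus the Pudl\'ak--T\r{u}ma Theorem~\cite{PuTu80}, which embeds every finite lattice into a finite partition lattice, has no analogue for bipartitions.

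\section{Basic concepts and notation}\label{S:Basic}

Our notation follows~\cite{SW}. Let~$\be$ be a transitive relation on a set~$E$, and write $\tcl(\bx)$ for the transitive closure of $\bx\subseteq\be$. The set~$\bx$ is \emph{closed} if it is transitive, \emph{open} if $\be\setminus\bx$ is closed, and \emph{clopen} if it is both. Its largest open subset is denoted by $\tin(\bx)$. The closures of open sets, that is, the sets with $\bx=\tcl\tin(\bx)$, are called \emph{regular closed}. They form a complete ortholattice $\Reg(\be)$, in which
 \[
 \bigvee_i\bx_i=\tcl\Bigl(\bigcup_i\bx_i\Bigr)\,,\quad
 \bigwedge_i\bx_i=\tcl\tin\Bigl(\bigcap_i\bx_i\Bigr)\,,\quad
 \bx^\perp=\tcl(\be\setminus\bx)
 \]
(cf. \cite[Section~3]{SW}). Reversing all pairs gives an isomorphism $\Reg(\be)\cong\Reg(\be^\op)$. The \emph{components} of~$\be$ are its restrictions to the connected components of the underlying undirected graph.

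We set $\Bip(E)=\Reg(E\times E)$ for every set~$E$, and $\Bip(n)=\Bip([n])$ where $[n]=\set{1,\dots,n}$. All elements of $\Bip(E)$ are clopen, by \cite[Theorem~4.3]{SW}. For a poset~$E$, we set $\so{E}=\setm{(x,y)}{x<y}$ and $\sR(E)=\Reg(\so{E})$. Whenever $a<b$ in~$E$ and $b\in U\subseteq\left]a,b\right]$, we set
 \[
 \pji{a}{b}{U}=\setm{(x,y)}{a\leq x<y\leq b\,,\ x\notin U\,,\ y\in U}\,.
 \]
The next statement collects what we need from Lemmas~5.3 and~5.5, Proposition~7.6, and Corollary~7.7 of~\cite{SW}.

\begin{lemma}\label{L:SW}\hfill
\begin{enumerate}
\item Each set $\pji{a}{b}{U}$ is clopen in~$\so{E}$. If $\bu\subseteq\so{E}$ is open and $(a,b)\in\bu$, then $\pji{a}{b}{U}\subseteq\bu$ for $U=\setm{x\in\left]a,b\right]}{(a,x)\in\bu}$.
\item $\Reg(\be)$ is isomorphic to the product of the lattices $\Reg(\be_i)$, where~$\be_i$ ranges over the components of~$\be$.
\item If~$\be$ is antisymmetric and~$E$ is ordered by the reflexive closure of~$\be$, then $\Reg(\be)$ is isomorphic to the product of~$\sR(E)$ and a powerset lattice.
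\end{enumerate}
\end{lemma}

A lattice is \emph{semidistributive} if it satisfies the implication
 \[
 c\wedge a_0=c\wedge a_1=d\ \Longrightarrow\ c\wedge(a_0\vee a_1)=d
 \]
and its dual. A complete lattice is \emph{completely semidistributive} if the same holds for all nonempty families $(a_i\mid i\in I)$. A lattice with zero is \emph{pseudocomplemented} if for each~$x$ there is a largest~$y$ with $x\wedge y=0$. Ortholattice homomorphisms are required to preserve $\vee$, $\wedge$, $0$, $1$, and~$\perp$. It is enough to check this for~$\vee$ and~$\perp$.

Let~$L$ be a finite lattice. We write~$p_*$ for the lower cover of a join-irreducible element $p\in\Ji L$, and~$u^*$ for the upper cover of a meet-irreducible element $u\in\Mi L$. If $p\nleq u$, we write $p\nearrow u$ for $p\leq u^*$, and $u\searrow p$ for $p_*\leq u$. The \emph{join-dependency} $p\Dr q$ holds if $p\neq q$ and some $x\in L$ satisfies $p\leq q\vee x$ and $p\nleq q_*\vee x$. The congruence generated by $(p_*,p)$ is denoted by $\con(p)$. The following facts can be found in Freese, Je\v{z}ek, and Nation \cite[Chapter~II and Lemma~11.10]{FJN}.

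\begin{lemma}\label{L:FJN}
Let~$L$ be a finite lattice and let $p,q\in\Ji L$.
\begin{enumerate}
\item $p\Dr q$ if{f} $p\neq q$ and $p\nearrow u\searrow q$ for some $u\in\Mi L$.
\item $L$ is bounded if{f} neither~$L$ nor its dual has a $\Dr$-cycle.
\item Finite bounded lattices are semidistributive, and their class is closed under sublattices, homomorphic images, and finite products.
\item The map~$\con$ sends~$\Ji L$ onto the set of join-irreducible elements of the distributive lattice $\Con L$. It is one-to-one if~$L$ is bounded.
\item If~$L$ is semidistributive, there is a unique $\kappa(p)\in\Mi L$ with $p\nearrow\kappa(p)\searrow p$. The map $\kappa\colon\Ji L\to\Mi L$ is bijective, and
 \begin{equation}\label{Eq:kappa}
 \text{if }p_*\leq x\text{ or }x\leq\kappa(p)^*\,,\text{ then }
 \bigl(p\nleq x\Leftrightarrow x\leq\kappa(p)\bigr)\,.
 \end{equation}
\end{enumerate}
\end{lemma}

\section{Semidistributivity for arbitrary transitive relations}\label{S:SD}

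Let~$E$ be a poset. We order~$\so{E}$ by letting $(x,y)\sqsubseteq(a,b)$ if $a\leq x<y\leq b$. A pair $(a,b)$ \emph{splits in} a set $\bx\subseteq\so{E}$ if there is a subdivision $a=z_0<\dots<z_n=b$, with $n\geq2$, whose steps $(z_i,z_{i+1})$ all lie in~$\bx$. These steps are strictly below $(a,b)$ for~$\sqsubseteq$.

We call~$E$ \emph{locally chain-finite} if no interval $[a,b]$ of~$E$ contains an infinite chain. In that case~$\sqsubseteq$ is well-founded, because the endpoints of a strictly descending sequence of pairs form an infinite chain.

\begin{lemma}\label{L:MinPair}
Let $\bx,\by\in\sR(E)$ and let $(a,b)$ be $\sqsubseteq$-minimal in $\bx\setminus\by$. Then some set $\bj=\pji{a}{b}{U}$ satisfies $\bj\subseteq\bx$ and $\bj\setminus\set{(a,b)}\subseteq\by$.
\end{lemma}

\begin{proof}
If $(a,b)$ split in~$\bx$, then by minimality it would split in~$\by$, and so belong to~$\by$. Hence it does not split in $\bx=\tcl\tin(\bx)$, which forces $(a,b)\in\tin(\bx)$. Lemma~\ref{L:SW}(i) yields $\bj\subseteq\bx$. The second containment follows from minimality.
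\end{proof}

Semidistributivity in well-founded closure spaces is also studied in~\cite{SWcl}, and the first assertion below is close to that work. We prove it directly.

\begin{proposition}\label{P:LCF}
Let~$E$ be a locally chain-finite poset. Then~$\sR(E)$ is completely semidistributive, and each of its finite sublattices is bounded.
\end{proposition}

\begin{proof}
Suppose that $\bc\wedge\ba_i=\bd$ for all~$i$ in a nonempty index set, while $\bx=\bc\wedge\bigvee_i\ba_i$ contains~$\bd$ properly. Pick $(a,b)$ minimal in $\bx\setminus\bd$, and $\bj=\pji{a}{b}{U}\subseteq\bx$ with $\bj\setminus\set{(a,b)}\subseteq\bd$. No~$\ba_i$ contains $(a,b)$, for otherwise $\bj\subseteq\bc\wedge\ba_i=\bd$. Set $V=(\left]a,b\right[\setminus U)\cup\set{b}$ and let $(x,y)\in\pji{a}{b}{V}$. Then either $x=a$ or $(a,x)\in\bj\setminus\set{(a,b)}$, and either $y=b$ or $(y,b)\in\bj\setminus\set{(a,b)}$. As~$\ba_i$ is transitive and contains~$\bd$, we get $(x,y)\notin\ba_i$. So all the~$\ba_i$ lie in the closed set $\so{E}\setminus\pji{a}{b}{V}$, and so does their join. This contradicts $(a,b)\in\bx$. Since~$\sR(E)$ is self-dual, the first assertion follows.

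Now let~$L$ be a finite sublattice of~$\sR(E)$. Let~$\rho$ be the ordinal rank function of $(\so{E},\sqsubseteq)$. For $\bp\in\Ji L$, with lower cover~$\bp_*$ in~$L$, let $\rho(\bp)$ be the least rank of a pair in $\bp\setminus\bp_*$. We claim that $\bp\Dr\bq$ in~$L$ implies $\rho(\bq)<\rho(\bp)$.

Suppose instead that $\rho(\bq)\geq\rho(\bp)$, and pick $\bu\in\Mi L$ with $\bp\nearrow\bu\searrow\bq$. Then $\bp\subseteq\bu^*\subseteq\bu\vee\bq$. The pairs of~$\bq$ of rank less than $\rho(\bp)$ lie in $\bq_*\subseteq\bu$, and therefore
 \begin{equation}\label{Eq:LowRank}
 \text{every pair of }\bu\vee\bq\text{ of rank less than }\rho(\bp)
 \text{ lies in }\bu\,.
 \end{equation}
Pick $(a,b)\in\bp\setminus\bp_*$ of rank $\rho(\bp)$ and, by Lemma~\ref{L:MinPair}, a set $\bj=\pji{a}{b}{U}\subseteq\bp$. By~\eqref{Eq:LowRank}, $\bj\setminus\set{(a,b)}\subseteq\bu$. Hence $(a,b)\notin\bu$, for otherwise $\bj\subseteq\bp\wedge\bu\subseteq\bp_*$. By~\eqref{Eq:LowRank} again, $(a,b)$ does not split in $\bu\vee\bq$. As it belongs to $\bu\vee\bq=\tcl(\bu\cup\tin(\bq))$, it lies in $\tin(\bq)$, so $\pji{a}{b}{V}\subseteq\bq$ for some~$V$. If some~$z$ belonged to exactly one of~$U$ and~$V$, then both $(a,z)$ and $(z,b)$ would lie in $\bu\vee\bq$. Thus $U=V$ and $\bj\subseteq\bp\wedge\bq$. Since $(a,b)$ lies neither in~$\bp_*$ nor in $\bq_*\subseteq\bu$, we get $\bp=\bp\wedge\bq=\bq$, a contradiction.

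The claim shows that~$L$ has no $\Dr$-cycle. The same goes for its dual, which is isomorphic to the sublattice $\setm{\bx^\perp}{\bx\in L}$. So~$L$ is bounded.
\end{proof}

Case~(i) of the next lemma uses the sets of \cite[Proposition~3.5]{SW}. Case~(ii) adapts to arbitrary posets the parity argument given in \cite[Example~7.10]{SW} for the chain $\omega+1$.

\begin{lemma}\label{L:NonSD}
In each of the following cases, $\Reg(\be)$ has a finite sublattice which is not semidistributive:
\begin{enumerate}
\item there are distinct $a_0$, $a_1$, $b$ such that $(a_0,a_1),(a_1,a_0),(a_0,b)\in\be$;
\item $\be=\so{E}$, for a poset~$E$ with elements $x_0<x_1<x_2<\dots<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find clopen sets $\ba_0$, $\ba_1$, $\bc$, $\bd$ such that, for $i\in\set{0,1}$,
 \begin{equation}\label{Eq:Seven}
 \ba_0\cap\ba_1=\bd\subsetneqq\bc\subseteq\ba_0\cup\ba_1\,,\quad
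 \ba_i\cup\bc\text{ is closed}\,,\quad\tin(\ba_i\cap\bc)=\bd\,.
 \end{equation}
Indeed, we then have $(\ba_0\vee\bc)\wedge(\ba_1\vee\bc)=\bc$ and $(\ba_i\vee\bc)\wedge\ba_{1-i}=\bd$. Hence $\set{\bd,\ba_0,\ba_1,\bc,\ba_0\vee\bc,\ba_1\vee\bc,\ba_0\vee\ba_1}$ is a sublattice, in which $\bc\wedge\ba_0=\bc\wedge\ba_1=\bd$ while $\bc\wedge(\ba_0\vee\ba_1)=\bc$.

(i). Let $I=\set{b}\cup\setm{x}{(a_0,x),(x,b)\in\be}$ and set
 \[
 \ba_i=\set{a_i}\times(I\setminus\set{a_i})\,,\quad
 \bc=\set{a_0,a_1}\times(I\setminus\set{a_0,a_1})\,,\quad\bd=\es\,.
 \]
By the proof of \cite[Proposition~3.5]{SW}, these sets are clopen and $\tin(\ba_i\cap\bc)=\es$. The set $\ba_i\cup\bc=\bc\cup\set{(a_i,a_{1-i})}$ is transitive, and the rest of~\eqref{Eq:Seven} is clear.

(ii). Let $X=\bigcup_n[x_0,x_n]$ and $Y=\left[x_0,b\right[\setminus X$. For $x\in X$, let $\lambda(x)$ be the least~$n$ with $x\leq x_n$, and let $X_i=\setm{x\in X}{\lambda(x)\equiv i\pmod2}$. Set
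 \begin{gather*}
 \bc=\left[x_0,b\right[\times\set{b}\,,\quad\bd=Y\times\set{b}\,,\\
 \bk_i=\so{E}\cap\bigl(X_i\times([x_0,b]\setminus X_i)\bigr)\,,\quad
 \ba_i=\bk_i\cup\bd\,.
 \end{gather*}
All these sets are open (for~$\bd$, because~$Y$ is an upper subset of $\left[x_0,b\right[$). If $(x,y)$ and $(y,z)$ lie in $\ba_i\cup\bc$, then $y\neq b$, so $(x,y)\in\bk_i$. Then $y\notin X_i$, so $z=b$ and $(x,z)\in\bk_i$. Thus~$\ba_i$ and $\ba_i\cup\bc$ are closed, as are, trivially, $\bc$ and~$\bd$. The first condition of~\eqref{Eq:Seven} is clear. Finally, $\ba_i\cap\bc=(X_i\cup Y)\times\set{b}$. For $x\in X_i$ and $n=\lambda(x)+1$, we have $x<x_n<b$ and $x_n\in X_{1-i}$, so neither $(x,x_n)$ nor $(x_n,b)$ lies in $\ba_i\cap\bc$. Hence $\tin(\ba_i\cap\bc)=\bd$.
\end{proof}

\begin{theorem}\label{T:SD}
For a transitive relation~$\be$ on a set of any cardinality, the following conditions are equivalent:
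\begin{enumerate}
\item Every finite sublattice of $\Reg(\be)$ is bounded.
\item $\Reg(\be)$ is semidistributive.
\item $\Reg(\be)$ is completely semidistributive.
\item Each component of~$\be$ either is the full relation on a two-element set, or is antisymmetric and defines a locally chain-finite poset.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume~(iv). By Lemma~\ref{L:SW}, $\Reg(\be)$ is a product of powerset lattices, copies of $\Bip(2)$, and lattices~$\sR(E)$ with~$E$ locally chain-finite. The finite lattice $\Bip(2)$ is bounded by \cite[Theorem~7.8]{SW}. Hence, by Proposition~\ref{P:LCF}, every factor has properties~(i) and~(iii). Both properties pass to products; for~(i), note that a finite sublattice of a product embeds into the product of finitely many of its projections. So~(iv) implies~(i) and~(iii). Clearly, (iii) implies~(ii).

Suppose that~(iv) fails at a component~$\be'$. If~$\be'$ is not antisymmetric, there are $a_0\neq a_1$ related in both directions. By connectedness, a third element is related to them in some direction, so Lemma~\ref{L:NonSD}(i) applies to~$\be'$ or to its opposite. If~$\be'$ is antisymmetric, some interval contains an infinite chain, and thus a strictly monotone sequence. Then Lemma~\ref{L:NonSD}(ii) applies to the associated poset or to its dual. In both cases a direct factor of $\Reg(\be)$, hence $\Reg(\be)$ itself, has a finite sublattice which is not semidistributive. So~(i) and~(ii) both fail.
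\end{proof}

For posets, the sufficiency of the condition below is an instance of a result of \cite[Section~3]{SWcl}.

\begin{theorem}\label{T:Pseudo}
The lattice $\Reg(\be)$ is pseudocomplemented if{f} each component of~$\be$ either is the full relation on a two-element set, or is antisymmetric and defines a poset whose strict ordering is the transitive closure of its covering relation.
\end{theorem}

\begin{proof}
A product is pseudocomplemented if{f} all its factors are. The lattice $\Bip(2)$ is pseudocomplemented, and \cite[Proposition~3.5]{SW} excludes all other components that are not antisymmetric. By Lemma~\ref{L:SW}, it remains to treat~$\sR(E)$ for a poset~$E$. Let~$\bk$ be its covering relation.

Suppose that $\tcl(\bk)=\so{E}$. Then every nonempty open set meets~$\bk$, and each one-element subset of~$\bk$ is clopen. So $\bx\wedge\by=\es$ if{f} $\bx\cap\by\cap\bk=\es$. A covering pair lies in a join only if it lies in one of the joinands. Hence the join of all~$\by$ with $\bx\wedge\by=\es$ is a pseudocomplement of~$\bx$.

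Otherwise, the nonempty open set $\so{E}\setminus\tcl(\bk)$ contains some $\bc=\pji{a}{b}{U}$. For $(x,y)\in\bc$, set $\ba_{xy}=\pji{x}{y}{(\left]x,y\right[\setminus U)\cup\set{y}}$. Then $\ba_{xy}\cap\bc=\set{(x,y)}$, which has empty interior because $(x,y)\notin\bk$. So all the meets $\ba_{xy}\wedge\bc$ are empty, while the join of the~$\ba_{xy}$ contains~$\bc$. Thus~$\bc$ has no pseudocomplement.
\end{proof}

\begin{example}\label{Ex:PseudoNotSD}
Enlarge the chain $\omega+1$ by new elements~$z_n$, for $n<\omega$, subject only to the relations $n<z_n<\omega$. In the resulting poset~$E$, the pairs $(n,n+1)$, $(n,z_n)$, and $(z_n,\omega)$ are coverings, and they generate the ordering. So~$\sR(E)$ is pseudocomplemented. By Theorem~\ref{T:SD}, it is not semidistributive.
\end{example}

\section{Realizations of join-irreducible elements}\label{S:Real}

In this section, $L$ is a finite semidistributive ortholattice. For $p\in\Ji L$, we set $\tilde{p}=\kappa(p)^\perp$, which is again join-irreducible. Applying~$\perp$ to $p\nearrow\kappa(p)\searrow p$, we obtain
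 \begin{equation}\label{Eq:tilde}
 \kappa(\tilde{p})=p^\perp\,,\quad\tilde{p}_*=(\kappa(p)^*)^\perp\,,\quad
 \kappa(\tilde{p})^*=(p_*)^\perp\,.
 \end{equation}
In particular, $p\mapsto\tilde{p}$ is an involution of $\Ji L$.

\begin{lemma}\label{L:Atom}
Let~$t$ be an atom of~$L$. Then $\kappa(t)=t^\perp$, and the characteristic function of $\setm{x\in L}{t\leq x}$ is an ortholattice homomorphism $L\to\set{0,1}$.
\end{lemma}

\begin{proof}
The coatom~$t^\perp$ is not above~$t$. By~\eqref{Eq:kappa}, it is below~$\kappa(t)$, thus equal to it. By~\eqref{Eq:kappa} again, $t\nleq x$ if{f} $x\leq t^\perp$, if{f} $t\leq x^\perp$. So the characteristic function preserves~$\perp$. It obviously preserves meets.
\end{proof}

A finite poset is \emph{series-parallel} if it can be built from one-element posets by disjoint unions and ordinal sums. Every nonempty subposet of such a poset is series-parallel.

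\begin{definition}\label{D:Real}
A \emph{realization} of $p\in\Ji L$ consists of a finite series-parallel poset~$F$, with a least element~$0_F$ and a largest element $1_F\neq0_F$, and an ortholattice homomorphism $h\colon L\to\sR(F)$, such that for all $x\in L$,
\begin{itemize}
\item[(R1)] $p\leq x$ if{f} $(0_F,z)\in h(x)$ for every $z>0_F$;
\item[(R2)] $x\leq\kappa(p)$ if{f} $(z,1_F)\notin h(x)$ for every $z<1_F$.
\end{itemize}
\end{definition}

By Lemma~\ref{L:Atom}, every atom has a realization on the two-element chain.

\begin{lemma}\label{L:Quot}
Let $\pi\colon L\twoheadrightarrow L'$ be a surjective homomorphism of finite semidistributive ortholattices, and let $q\in\Ji L$ with $\pi(q)\neq\pi(q_*)$. Then $\pi(q)\in\Ji L'$. If $(F,h)$ realizes~$\pi(q)$, then $(F,h\circ\pi)$ realizes~$q$.
\end{lemma}

\begin{proof}
If $q\nleq x$, then $\pi(q)\wedge\pi(x)\leq\pi(q_*)<\pi(q)$. Hence $\pi(q)\leq\pi(x)$ if{f} $q\leq x$, and~$\pi(q)$ is join-irreducible with lower cover~$\pi(q_*)$. Set $m=\kappa(q)$. From $q\leq m^*$ and $q\nleq m$ we get $\pi(m)\neq\pi(m^*)$. So, dually, $\pi(x)\leq\pi(m)$ if{f} $x\leq m$, and~$\pi(m)$ is meet-irreducible with upper cover~$\pi(m^*)$. It follows that $\pi(q)\nearrow\pi(m)\searrow\pi(q)$, that is, $\kappa(\pi(q))=\pi(m)$. The two equivalences above now carry (R1) and (R2) from~$h$ to $h\circ\pi$.
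\end{proof}

\begin{lemma}\label{L:Glue}
Let $p\in\Ji L$ not be an atom, and set
 \[
 Q=\setm{q\in\Ji L}{q\leq p_*}\,,\quad
 R=\setm{r\in\Ji L}{\kappa(p)^*\leq\kappa(r)}\,.
 \]
If every element of $Q\cup R$ has a realization, then so does~$p$.
\end{lemma}

\begin{proof}
Set $u=p_*=\bigvee Q$ and $v=\kappa(p)^*=\bigwedge_{r\in R}\kappa(r)$. Then $u\neq0$. By Lemma~\ref{L:Atom}, every coatom is the image under~$\kappa$ of an atom. So~$\kappa(p)$ is not a coatom, and $v\neq1$. Fix atoms $t\leq u$ and $s\leq v^\perp$, and a realization $(F_q,h_q)$ of each $q\in Q\cup R$.

\subsubsection*{Step 1: the poset}
For $q\in Q$, let~$G_q$ be~$F_q$ with a new largest element~$1$. For $r\in R$, let~$G'_r$ be~$F_r$ with a new least element~$0$. For $x\in L$, set
 \begin{align*}
 g_q(x)&=\begin{cases}h_q(x)\cup(F_q\times\set{1})\,,&\text{if }s\leq x\,,\\
 h_q(x)\,,&\text{otherwise},\end{cases}\\
 g'_r(x)&=\begin{cases}h_r(x)\cup(\set{0}\times F_r)\,,&\text{if }t\leq x\,,\\
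 h_r(x)\,,&\text{otherwise}.\end{cases}
 \end{align*}
If $\bx\subseteq\so{F_q}$ and~$\bw$ is either empty or $F_q\times\set{1}$, then $\tcl(\bx\cup\bw)=\tcl(\bx)\cup\bw$, and the complement of $\bx\cup\bw$ in~$\so{G_q}$ is a set of the same form. Together with Lemma~\ref{L:Atom}, this shows that $g_q$ is an ortholattice homomorphism $L\to\sR(G_q)$. Likewise, so is $g'_r\colon L\to\sR(G'_r)$.

Take disjoint copies of all the posets~$G_q$ ($q\in Q$) and~$G'_r$ ($r\in R$), which we call the \emph{pieces}. Identify their least elements to a single point~$0$, and their largest elements to a single point~$1$. The resulting poset~$F$ is series-parallel. We write $F\setminus\set{0,1}=Z\sqcup Z'$, where~$Z$ is the disjoint union of the sets $F_q\setminus\set{0_{F_q}}$ for $q\in Q$, and~$Z'$ is the disjoint union of the sets $F_r\setminus\set{1_{F_r}}$ for $r\in R$.

Set $\bd=\so{F}\setminus\set{(0,1)}$ and
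 \[
 g(x)=\bd\cap\Bigl(\bigcup_{q\in Q}g_q(x)\cup\bigcup_{r\in R}g'_r(x)\Bigr)\,.
 \]
Each pair of~$\bd$ lies in exactly one piece, and all its subdivisions in~$F$ stay in that piece and have their steps in~$\bd$. Therefore,
 \begin{equation}\label{Eq:ghom}
 g(x\vee y)=\bd\cap\tcl\bigl(g(x)\cup g(y)\bigr)\,,\quad
 g(x^\perp)=\bd\cap\tcl\bigl(\bd\setminus g(x)\bigr)\,.
 \end{equation}
Condition (R1) for the~$h_q$, condition (R2) for the~$h_r$, and the definitions of~$g_q$ and~$g'_r$ give
 \begin{align}
 \set{0}\times Z\subseteq g(x)&\Leftrightarrow u\leq x\,,&
 (z,1)\in g(x)&\Leftrightarrow s\leq x\quad(z\in Z)\,,\label{Eq:Z}\\
 (Z'\times\set{1})\cap g(x)=\es&\Leftrightarrow x\leq v\,,&
 (0,z)\in g(x)&\Leftrightarrow t\leq x\quad(z\in Z')\,.\label{Eq:Z'}
 \end{align}
Since $u\leq x$ implies $t\leq x$, and $x\leq v$ implies $s\nleq x$, we deduce that
 \begin{equation}\label{Eq:ZZ'}
 \begin{aligned}
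 \set{0}\times(Z\cup Z')\subseteq g(x)&\ \Leftrightarrow\ u\leq x\,,\\
 \bigl((Z\cup Z')\times\set{1}\bigr)\cap g(x)=\es&\ \Leftrightarrow\ x\leq v\,.
 \end{aligned}
 \end{equation}

\subsubsection*{Step 2: the elements at which the pair $(0,1)$ is undecided}
Set
 \[
 A=\setm{x\in L}{(0,1)\in\tcl(g(x))}\,,\quad
 C=\setm{x\in L}{x\notin A\text{ and }x^\perp\notin A}\,.
 \]
By~\eqref{Eq:ghom}, $A$ is an upper subset of~$L$, and
 \begin{equation}\label{Eq:A}
 \begin{aligned}
 x\vee y\in A&\ \Leftrightarrow\ (0,1)\in\tcl\bigl(g(x)\cup g(y)\bigr)\,,\\
 x^\perp\in A&\ \Leftrightarrow\ (0,1)\in\tcl\bigl(\bd\setminus g(x)\bigr)\,.
 \end{aligned}
 \end{equation}
We claim that
 \begin{equation}\label{Eq:C}
 C=[u,v]\cup[v^\perp,u^\perp]\,.
 \end{equation}
Both sides are closed under~$\perp$. If $x\in[u,v]$, then by~\eqref{Eq:ZZ'}, no pair of~$g(x)$ ends at~$1$ and no pair of $\bd\setminus g(x)$ starts at~$0$. Thus $x\in C$.

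Conversely, let $x\in C$. For each $z\in Z\cup Z'$, exactly one of $(0,z)$ and $(z,1)$ lies in~$g(x)$. Replacing~$x$ by~$x^\perp$ if needed, we may assume that $s\nleq x$. By~\eqref{Eq:Z}, $g(x)$ misses $Z\times\set{1}$, so it contains $\set{0}\times Z$, and so $u\leq x$. Then $t\leq x$. By~\eqref{Eq:Z'}, $g(x)$ contains $\set{0}\times Z'$, so it misses $Z'\times\set{1}$, and so $x\leq v$. This proves~\eqref{Eq:C}.

No element of one of the two intervals in~\eqref{Eq:C} is less than or equal to an element of the other. Otherwise we would have $u\leq u^\perp$ or $v^\perp\leq v$, that is, $u=0$ or $v=1$.

\subsubsection*{Step 3: the homomorphism}
By~\eqref{Eq:kappa} and~\eqref{Eq:tilde},
 \[
 [u,v]=[u,\kappa(p)]\sqcup[p,v]\,,\quad
 [v^\perp,u^\perp]=[v^\perp,p^\perp]\sqcup[\tilde{p},u^\perp]\,.
 \]
Set $Y=[p,v]\cup[\tilde{p},u^\perp]$ and $W=A\cup Y$. Then $x\in C\setminus Y$ if{f} $x^\perp\in Y$.

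The set~$W$ is an upper subset of~$L$. Indeed, let $x\in Y$ and $x\leq y$ with $y\notin A$. From $y^\perp\leq x^\perp\notin A$ we get $y\in C$. By Step~2, $y$ lies in the same interval of~\eqref{Eq:C} as~$x$, whence $y\in Y$.

We define $h(x)=g(x)\cup\set{(0,1)}$ if $x\in W$, and $h(x)=g(x)$ otherwise. We claim that
 \begin{equation}\label{Eq:hhom}
 h(x\vee y)=\tcl\bigl(h(x)\cup h(y)\bigr)\,,\quad
 h(x^\perp)=\tcl\bigl(\so{F}\setminus h(x)\bigr)\,.
 \end{equation}
By~\eqref{Eq:ghom}, only the pair $(0,1)$ needs to be considered.

By~\eqref{Eq:A}, this pair lies in $\tcl(h(x)\cup h(y))$ if{f} $x\in W$ or $y\in W$ or $x\vee y\in A$. Each of these conditions implies $x\vee y\in W$. For the converse, let $x\vee y\in Y$. If $x\vee y\in[p,v]$, then~$x$ and~$y$ are below $v=\kappa(p)^*$, and they are not both below~$\kappa(p)$. By~\eqref{Eq:kappa}, one of them lies in $[p,v]\subseteq W$. If $x\vee y\in[\tilde{p},u^\perp]$, the same argument applies to~$\tilde{p}$, because $u^\perp=\kappa(\tilde{p})^*$. This proves the first equation.

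By~\eqref{Eq:A} again, $(0,1)$ lies in $\tcl(\so{F}\setminus h(x))$ if{f} $x\notin W$ or $x^\perp\in A$. If $x^\perp\in A$, it thus lies in both sides of the second equation. If $x^\perp\notin A$, then
 \[
 x\notin W\ \Leftrightarrow\ x\in C\setminus Y\ \Leftrightarrow\
 x^\perp\in Y\ \Leftrightarrow\ x^\perp\in W\,.
 \]
This proves~\eqref{Eq:hhom}.

By~\eqref{Eq:hhom}, all values of~$h$ are closed, so $h(x)=\tcl(\so{F}\setminus h(x^\perp))$ is the closure of an open set. Hence~$h$ is an ortholattice homomorphism from~$L$ to~$\sR(F)$.

\subsubsection*{Step 4: conditions \textup{(R1)} and \textup{(R2)}}
The upper subset~$W$ contains~$p$, and it does not contain~$\kappa(p)$, which lies in $C\setminus Y$. By~\eqref{Eq:kappa}, whenever $u\leq x$ or $x\leq v$, the three conditions $x\in W$, $p\leq x$, and $x\nleq\kappa(p)$ are therefore equivalent. By~\eqref{Eq:ZZ'}, $h(x)$ contains all pairs $(0,z)$ if{f} $u\leq x$ and $x\in W$, that is, if{f} $p\leq x$. Similarly, $h(x)$ contains no pair $(z,1)$ if{f} $x\leq v$ and $x\notin W$, that is, if{f} $x\leq\kappa(p)$.
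\end{proof}

\section{Embedding finite bounded lattices and ortholattices}\label{S:Emb}

\begin{proposition}\label{P:AllReal}
In a finite bounded ortholattice~$L$, every join-irreducible element has a realization.
\end{proposition}

\begin{proof}
We argue by induction on the cardinality of~$L$. There is nothing to prove if~$L$ has one element. Otherwise, pick $p\in\Ji L$ such that $\con(p)$ is an atom of the lattice $\Con L$ of all lattice congruences.

The map~$\perp$ induces an involutive automorphism of $\Con L$. As $p\wedge\kappa(p)=p_*$ and $p\vee\kappa(p)=\kappa(p)^*$, the congruence $\con(p)$ is also generated by $(\kappa(p),\kappa(p)^*)$. By~\eqref{Eq:tilde}, the automorphism sends it to $\con(\tilde{p})$. Hence $\con(\tilde{p})$ is an atom as well, and $\theta=\con(p)\vee\con(\tilde{p})$ is compatible with~$\perp$. So $L/\theta$ is a bounded ortholattice, smaller than~$L$.

Let $q\in\Ji L$ with $(q_*,q)\in\theta$. By Lemma~\ref{L:FJN}(iv), $\con(q)$ is contained in one of the atoms $\con(p)$, $\con(\tilde{p})$, and thus $q\in\set{p,\tilde{p}}$. By the induction hypothesis and Lemma~\ref{L:Quot}, every element of $\Ji L\setminus\set{p,\tilde{p}}$ has a realization.

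By symmetry, it remains to realize~$p$, and we may assume that~$p$ is not an atom. Let~$Q$ and~$R$ be as in Lemma~\ref{L:Glue}. Clearly $p\notin Q\cup R$. If $\tilde{p}\in Q$, then $\tilde{p}\leq p_*\leq\kappa(p)=\tilde{p}^\perp$. If $\tilde{p}\in R$, then $p\leq\kappa(p)^*\leq\kappa(\tilde{p})=p^\perp$. Both are impossible, as~$p$ and~$\tilde{p}$ are nonzero. So Lemma~\ref{L:Glue} applies.
\end{proof}

To pass from ortholattices to lattices we use the parallel sum, as in \cite[Example~7.4]{SW}. For a lattice~$L$, let $L\parallel L^\op$ be the disjoint union of~$L$ and its dual, with a new least element~$0$ and a new largest element~$1$. Exchanging~$0$ with~$1$, and each element of~$L$ with its copy in~$L^\op$, makes it an ortholattice. It contains~$L$ as a sublattice.

\begin{lemma}\label{L:Par}
If~$L$ is a finite bounded lattice, then so is $M=L\parallel L^\op$.
\end{lemma}

\begin{proof}
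The set $\Ji M$ consists of $\Ji L$, $\Ji L^\op$, and the two atoms of~$M$. The atoms are join-prime, so they lie on no $\Dr$-cycle. Let $p\in\Ji L$ and let $p\Dr q$ in~$M$, with witness~$x$, where~$q$ is not an atom. If $q\in L^\op$, then $p\leq q\vee x$ forces $x\in L\cup\set{1}$, so $q_*\vee x=1$, a contradiction. Hence $q\in L$. Now $x\neq0$ because $p\neq q$, and $x\notin L^\op\cup\set{1}$ because $q_*\vee x\neq1$. So $p\Dr q$ holds in~$L$. By symmetry, every $\Dr$-cycle of~$M$ is a $\Dr$-cycle of~$L$ or of~$L^\op$, so there is none. As~$M$ is self-dual, it is bounded.
\end{proof}

\begin{theorem}\label{T:Main}
For a finite lattice \textup{(}resp., ortholattice\textup{)}~$L$, the following conditions are equivalent:
\begin{enumerate}
\item $L$ is a bounded homomorphic image of a free lattice.
\item $L$ embeds, as a lattice \textup{(}resp., ortholattice\textup{)}, into~$\sR(E)$ for some finite series-parallel poset~$E$.
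\item $L$ embeds, as a lattice, into a semidistributive lattice of the form $\Reg(\be)$, where~$\be$ is a possibly infinite transitive relation.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(i) follow from Theorem~\ref{T:SD}.

(i)$\Rightarrow$(ii). By Lemma~\ref{L:Par}, it suffices to treat ortholattices. If~$L$ has one element, take a one-element poset. Otherwise, choose by Proposition~\ref{P:AllReal} a realization $(F_p,h_p)$ of each $p\in\Ji L$, and let~$E$ be the disjoint union of the~$F_p$. The maps~$h_p$ define an ortholattice homomorphism from~$L$ to $\prod_p\sR(F_p)\cong\sR(E)$. By (R1), the image of~$x$ determines the join-irreducible elements below~$x$. So this homomorphism is one-to-one.
\end{proof}

This solves Problem~1 of~\cite{SW} in the affirmative, whether or not the embedding is required to preserve the orthocomplementation. We turn to Problem~3.

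\begin{corollary}\label{C:NoId}
A lattice identity that holds in~$\sR(E)$ for all finite series-parallel posets~$E$ holds in all lattices. Moreover, every free lattice embeds into~$\sR(E)$ for some disjoint union~$E$ of finite posets.
\end{corollary}

\begin{proof}
By Day~\cite{Day77}, the variety of all lattices is generated by the splitting lattices, and these are finite and bounded by McKenzie~\cite{McKe72}. The first assertion thus follows from Theorem~\ref{T:Main}. Consequently, any two distinct elements of a free lattice are separated by a homomorphism to some~$\sR(F)$ with~$F$ finite. The second assertion follows from Lemma~\ref{L:SW}(ii).
\end{proof}

\begin{example}\label{Ex:OrthId}
The ortholattice version of Problem~3 has the opposite answer, for an elementary reason. In a finite semidistributive ortholattice, every atom below~$x$ is below $x\wedge y$ or below $x\wedge y^\perp$, by Lemma~\ref{L:Atom}. So the identity
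 \[
 x\wedge(x\wedge y)^\perp\wedge(x\wedge y^\perp)^\perp=0
 \]
holds in~$\sR(E)$ for every finite poset~$E$. It fails in the six-element ortholattice with four atoms $x$, $x^\perp$, $y$, $y^\perp$.
\end{example}

\section{An identity for bipartition lattices}\label{S:Bip}

Let~$a$ be a variable and let $w=(x_i,y_i,z_i\mid i\in[5])$ be a list of fifteen further variables. With all indices ranging over~$[5]$, we define the lattice terms
 \begin{align*}
 f_i&=a\vee x_i\,,\\
 c_i&=(a\vee y_i)\wedge\bigwedge_{\substack{j<k\\ j,k\neq i}}
 \bigl((f_i\wedge f_j)\vee(f_i\wedge f_k)\bigr)\,,\\
 d_i&=\bigvee_{j\neq i}(c_i\wedge f_j)\,,\\
 \sS(a,w)&=a\wedge\bigwedge_i\bigl((c_i\wedge y_i)\vee(c_i\wedge z_i)\bigr)\,,\\
 \sT(a,w)&=\bigvee_i\bigl((d_i\wedge y_i)\vee(d_i\wedge z_i)\bigr)\,.
 \end{align*}
The inequalities $a\leq d_i\leq c_i\leq f_i$ hold in every lattice.

In the next two lemmas, $E$ is any set, the variables are evaluated in $\Bip(E)$, and boldface letters denote the values of the variables and terms. We shall use the following observation: if $X\cup Y=E$, then $X\times Y$ is clopen in $E\times E$. Having fixed $o\in E$, we set, for $\bx\in\Bip(E)$,
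 \[
 \In(\bx)=\setm{m}{(m,o)\in\bx}\,,\quad\Out(\bx)=\setm{m}{(o,m)\in\bx}\,.
 \]
As~$\bx$ is closed, $\In(\bx)\times\Out(\bx)\subseteq\bx$. As~$\bx$ is open, $(o,o)\in\bx$ implies that $\In(\bx)\cup\Out(\bx)=E$.

\begin{lemma}\label{L:Five}
If $(o,o)\in\ba$, then there is $i\in[5]$ such that $\In(\bc_i)=\In(\bd_i)$ and $\Out(\bc_i)=\Out(\bd_i)$.
\end{lemma}

\begin{proof}
Let $\bx,\by\in\Bip(E)$ both contain~$\ba$. The sets $X=\In(\bx)\cap\In(\by)$ and $Y=\Out(\bx)\cap\Out(\by)$ contain $\In(\ba)$ and $\Out(\ba)$, respectively, so they cover~$E$. Thus $X\times Y$ is clopen, and so it is contained in $\bx\wedge\by$. Since $o\in Y$, we get
 \begin{equation}\label{Eq:InMeet}
 \In(\bx\wedge\by)=\In(\bx)\cap\In(\by)\,.
 \end{equation}

Suppose that there are three distinct indices $i$, $j$, $k$ and, for each $l\in\set{i,j,k}$, an element $v_l\in\In(\bc_l)\setminus\In(\bd_l)$. Then $v_l\in\In(\bff_l)$. By~\eqref{Eq:InMeet} and the definition of~$d_l$, we have $v_l\notin\In(\bff_{l'})$ for all $l'\neq l$.

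As $(v_i,o)\in\bc_i$, there is a path $v_i=m_0,m_1,\dots,m_n=o$, with $n\geq1$, whose steps lie in $(\bff_i\wedge\bff_j)\cup(\bff_i\wedge\bff_k)$. All these steps, as well as $(o,o)$, lie in~$\bff_i$, so $m_1\in\In(\bff_i)$. By symmetry, we may assume that $(v_i,m_1)\in\bff_i\wedge\bff_j$. This set is open, so it contains $(v_i,v_j)$ or $(v_j,m_1)$. In the first case $v_i\in\In(\bff_j)$, and in the second case $v_j\in\In(\bff_i)$. Both are contradictions.

So $\In(\bc_i)\neq\In(\bd_i)$ for at most two indices~$i$. Applying the automorphism $\bx\mapsto\bx^\op$ of $\Bip(E)$, we get the same bound for~$\Out$. At least one of the five indices remains.
\end{proof}

\begin{lemma}\label{L:Sym}
If $(o,o')\in\sS(\ba,\bw)$ and $(o',o)\in\ba$, then $(o,o')\in\sT(\ba,\bw)$.
\end{lemma}

\begin{proof}
Both $(o,o')$ and $(o',o)$ lie in~$\ba$, hence so does $(o,o)$. Choose~$i$ as in Lemma~\ref{L:Five}, and set $I=\In(\bc_i)$ and $O=\Out(\bc_i)$. Then $I\times O\subseteq\bd_i$.

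There is a path from~$o$ to~$o'$ whose steps lie in $(\bc_i\wedge\by_i)\cup(\bc_i\wedge\bz_i)$. Together with $(o',o)$, it forms a cycle of~$\bc_i$ through~$o$. So all its vertices lie in $I\cap O$. It suffices to prove that each step $(m,m')$ of the path lies in $\sT(\ba,\bw)$. We treat the case where $(m,m')$ lies in $\bu=\bc_i\wedge\by_i$; the case of $\bc_i\wedge\bz_i$ is identical.

Set $Y=\setm{n\in E}{(m,n)\in\bu}$ and $X=(E\setminus Y)\cup\set{m}$. The clopen set $X\times Y$ contains $(m,m')$, and it is contained in~$\bu$ because~$\bu$ is open. In particular, $X\times Y\subseteq\bc_i$. From $m\in X\cap O$ we get $Y\subseteq O$, and from $m'\in Y\cap I$ we get $X\subseteq I$. Hence $X\times Y\subseteq\bd_i$, and so $(m,m')\in\bd_i\wedge\by_i\subseteq\sT(\ba,\bw)$.
\end{proof}

Denote by~$\sS^\partial$ and~$\sT^\partial$ the terms obtained from~$\sS$ and~$\sT$ by exchanging~$\vee$ and~$\wedge$. Let~$b$ be a new variable and let~$w'$ be a new list of fifteen variables. We write $\Sub V$ for the subspace lattice of a vector space~$V$.

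\begin{theorem}\label{T:Bip}
The lattice identity
 \begin{equation}\label{Eq:Id}
 \sS(a\vee b,w)\wedge\sT^\partial(b,w')\ \leq\
 \sT(a\vee b,w)\vee\sS^\partial(b,w')
 \end{equation}
holds in $\Bip(E)$ for every set~$E$. It fails in $\Sub(\mathbb{F}_5^{\,7})$.
\end{theorem}

\begin{proof}
Evaluate the variables in $\Bip(E)$, and let $(o,o')$ belong to the left hand side. If $(o',o)\in\bb$, then $(o,o')\in\sT(\ba\vee\bb,\bw)$ by Lemma~\ref{L:Sym}. Suppose that $(o',o)\notin\bb$. In $\Bip(E)$, the dual automorphism~$\perp$ is set-theoretic complementation. So $(o',o)\in\bb^\perp$, while $(o,o')$ does not belong to $\sT^\partial(\bb,\bw')^\perp=\sT(\bb^\perp,(\bw')^\perp)$. By Lemma~\ref{L:Sym}, it does not belong to $\sS(\bb^\perp,(\bw')^\perp)=\sS^\partial(\bb,\bw')^\perp$ either. Hence $(o,o')\in\sS^\partial(\bb,\bw')$. This proves~\eqref{Eq:Id} in $\Bip(E)$.

Now let $V=\mathbb{F}_5^{\,7}$, let $b\subset a$ be subspaces of dimensions~$3$ and~$4$, and pick $v_0\in a\setminus b$. Identify $V/a$ with the space of polynomials of degree at most~$2$ in $\mathbb{F}_5[X]$. For $i\in[5]$, let $v_i\in V$ represent $X-i$, and let~$x_i$ be the inverse image in~$V$ of the space of polynomials vanishing at~$i$. Set
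 \[
 y_i=b+\mathbb{F}_5v_i\,,\quad z_i=b+\mathbb{F}_5(v_0+v_i)\,.
 \]
Then $f_i=x_i$. For $j\neq i$, the space $(f_i\wedge f_j)/a$ is spanned by $(X-i)(X-j)$. It follows that $(f_i\wedge f_j)\vee(f_i\wedge f_k)=f_i$ for distinct $i$, $j$, $k$, and so $c_i=a+\mathbb{F}_5v_i=y_i\vee z_i$. As $X-i$ does not vanish at any $j\neq i$, we get $d_i=a$. Finally, $a\wedge y_i=a\wedge z_i=b$. Therefore $\sS(a,w)=a$ and $\sT(a,w)=b$.

Taking annihilators identifies the dual lattice of $\Sub V$ with $\Sub V^*$, and it turns $a$ and~$b$ into nested subspaces of dimensions~$3$ and~$4$, respectively. The same construction thus yields~$w'$ in $\Sub V$ with $\sS^\partial(b,w')=b$ and $\sT^\partial(b,w')=a$. For these values, \eqref{Eq:Id} reads $a\leq b$, which is false.
\end{proof}

The identity~\eqref{Eq:Id} also fails in the finite ortholattice $\Sub V\parallel(\Sub V)^\op$. Hence both versions of Problem~4 of~\cite{SW} have a positive answer, and Problem~2 has a negative answer. By Corollary~\ref{C:NoId}, the identity even fails in some finite~$\sR(E)$, which gives the following.

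\begin{corollary}\label{C:NoEmb}
There is a finite series-parallel poset~$E$ such that the finite bounded ortholattice~$\sR(E)$ admits no lattice embedding into any bipartition lattice, finite or infinite.
\end{corollary}

\section{Open problems}\label{S:Pbs}

For a lattice without orthocomplementation, the embedding of Theorem~\ref{T:Main} factors through a parallel sum, so it does not preserve the least and largest elements.

\begin{problem}
Which finite bounded lattices have an embedding into~$\sR(E)$, for a finite poset~$E$, that preserves~$0$ and~$1$?
\end{problem}

We made no attempt to minimize the dimension in Theorem~\ref{T:Bip}.

\begin{problem}
Which finite projective geometries have their subspace lattice in the variety generated by all $\Bip(n)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Casp00}
N. Caspard, \emph{The lattice of permutations is bounded}, Internat. J. Algebra Comput. \textbf{10} (2000), 481--489.

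\bibitem{Day77}
A. Day, \emph{Splitting lattices generate all lattices}, Algebra Universalis \textbf{7} (1977), 163--169.

\bibitem{Day79}
A. Day, \emph{Characterizations of finite lattices that are bounded-homomorphic images or sublattices of free lattices}, Canad. J. Math. \textbf{31} (1979), 69--78.

\bibitem{DuCh94}
V. Duquenne and A. Cherfouh, \emph{On permutation lattices}, Math. Social Sci. \textbf{27} (1994), 73--89.

\bibitem{FJN}
R. Freese, J. Je\v{z}ek, and J.\,B. Nation, ``Free Lattices'', Mathematical Surveys and Monographs \textbf{42}, Amer. Math. Soc., Providence, RI, 1995.

\bibitem{HetKra11}
G. Hetyei and C. Krattenthaler, \emph{The poset of bipartitions}, European J. Combin. \textbf{32} (2011), 1253--1281.

\bibitem{McKe72}
R. McKenzie, \emph{Equational bases and nonmodular lattice varieties}, Trans. Amer. Math. Soc. \textbf{174} (1972), 1--43.

\bibitem{PRRZ}
M. Pouzet, K. Reuter, I. Rival, and N. Zaguia, \emph{A generalized permutahedron}, Algebra Universalis \textbf{34} (1995), 496--509.

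\bibitem{PuTu80}
P. Pudl\'ak and J. T\r{u}ma, \emph{Every finite lattice can be embedded in a finite partition lattice}, Algebra Universalis \textbf{10} (1980), 74--95.

\bibitem{SWsub}
L. Santocanale and F. Wehrung, \emph{Sublattices of associahedra and permutohedra}, Adv. in Appl. Math. \textbf{51} (2013), 419--445; arXiv:1103.3488.

\bibitem{SW}
L. Santocanale and F. Wehrung, \emph{The extended permutohedron on a transitive binary relation}, arXiv:1211.2301. Statement numbers refer to the arXiv version.

\bibitem{SWcl}
L. Santocanale and F. Wehrung, \emph{Lattices of regular closed subsets of closure spaces}, Internat. J. Algebra Comput. \textbf{24} (2014), 969--1030; arXiv:1307.1480.

\bibitem{SWeq}
L. Santocanale and F. Wehrung, \emph{The equational theory of the weak Bruhat order on finite symmetric groups}, J. Eur. Math. Soc. \textbf{20} (2018), 1959--2003.

\end{thebibliography}

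\end{document}
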